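\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.03in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\sgn}{\operatorname{sgn}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{A Short Proof of the Two-regime Khintchine Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Szarek's inequality gives the least possible expected absolute value of a
normalized Rademacher sum. Fang and Wang studied this minimum at a prescribed
distance from the extremal set and proved a two-regime inequality: at a critical
distance, a minimizer with four nonzero coordinates gives way to one with six.

We give a short, self-contained proof of their theorem, including uniqueness of
the minimizers, on a slightly longer interval. It rests on one lemma, obtained by
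averaging over a single sign and applying the Cauchy--Schwarz inequality. No
Fourier integral, special function, differentiation or numerical certificate is
needed. The same computation recovers their linear Khintchine inequality and
raises their lower bound on the low-degree Fourier weight of linear threshold
functions from $0.55100929$ to $121/216>0.56$.
\end{abstract}

\section{Introduction}

Khintchine inequalities compare the moments of a random signed sum. For
independent uniform signs $\epsilon_1,\ldots,\epsilon_n$ and $v\in\mathbb R^n$,
write
\[
 K(v)=\E\Bigl|\sum_{i=1}^n v_i\epsilon_i\Bigr|.
\]
Szarek \cite{Sz} proved that
\begin{equation}\label{eq:szarek}
 K(v)\geq\frac{\|v\|_2}{\sqrt2};
\end{equation}
see \cite{Ha,LO} for other proofs. Equality holds exactly for
$v=(s,s,0,\ldots,0)$, up to signs and order.

De, Diakonikolas and Servedio \cite{DDS} showed that on the unit sphere
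$K-1/\sqrt2$ is at least a constant times the distance $\tau$ to these
extremizers. Their motivation was the conjecture of Benjamini, Kalai and Schramm
\cite{BKS} that a linear threshold function (LTF) has Fourier weight at least
$2/\pi$ on levels $0$ and $1$. Eskenazis, Nayar and Tkocz \cite{ENT} made the
constant explicit.

Fang and Wang \cite{FW} found the exact minimum of $K$ at distance $\tau$, for
$\tau$ up to and slightly beyond $\sqrt{2-\sqrt2}$, where its form changes. Their
proof is short in the first regime. In the second it uses Haagerup's refinement
\cite{Ha} of \eqref{eq:szarek} and six lemmas. These include a bound for a ratio
of gamma functions, a certificate with two tables of six- and seven-digit numbers,
and a localization of the possible minimizers.

Two later papers are close to this one. Xie \cite{Xie} found the best constant in
the linear estimate. He uses Haagerup's integral to bound $K(v)$ from below by a
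gamma-function expression in $\sum v_i^4$. His final bound grows linearly past the
critical distance, so it does not give the square-root growth of the second
regime. Tang and Tkocz \cite{TT} deduced \eqref{eq:szarek} from the inequality
$\E|S|^3\leq2\,\E S^2\,\E|S|$ for Rademacher sums $S$. They also announce
stability estimates in a companion paper, which we have not seen.

\subsection{Our results}
Let $n\geq2$. By symmetry it is enough to consider \emph{proper} vectors, namely
unit vectors $\omega$ with $\omega_1\geq\cdots\geq\omega_n\geq0$. Put
$\omega^*=(1/\sqrt2,1/\sqrt2,0,\ldots,0)$ and
\begin{equation}\label{eq:q}
 \tau=\|\omega-\omega^*\|_2,\qquad q=\omega_1+\omega_2=\frac{2-\tau^2}{\sqrt2}.
\end{equation}

\textbf{The two-regime inequality.}
Theorems~\ref{thm:four} and~\ref{thm:six} state that
\begin{equation}\label{eq:main}
 K(\omega)\geq
 \begin{cases}
 \dfrac q2+\dfrac14\sqrt{2-q^2}&\text{for every proper }\omega,\\[3mm]
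 \dfrac{3q}4+\dfrac3{8\sqrt2}\sqrt{1-q^2}
 &\text{if in addition }\dfrac{450}{451}\leq q^2\leq1,
 \end{cases}
\end{equation}
and identify the unique minimizers. This contains the main result of
\cite[Theorems~1 and~2]{FW}, where the second range is $483/484\leq q^2\leq1$.

\textbf{The method.}
The only lemma behind \eqref{eq:main} is the bound
\begin{equation}\label{eq:key}
 K(v)^2\geq\frac58-\frac14\sum_iv_i^4\qquad(\|v\|_2=1),
\end{equation}
an algebraic counterpart of \cite[Lemma~1]{Xie}. We obtain it by carrying the
argument of \cite[Sections~5.1--5.2]{TT} from the third moment to the fifth. The
underlying summation by parts is taken there from \cite{BMNO}; it is a case of the
zero-bias identity of Goldstein and Reinert \cite{GR}. From \cite{FW} we keep the
proof of the first regime, the conditioning on two or on four signs, and the idea
of applying a refinement of \eqref{eq:szarek} after merging the first two
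coordinates. What we add is \eqref{eq:key} and a split into two cases, each of
which reduces to a quadratic inequality.

\textbf{Two consequences.}
The other two theorems of \cite{FW} follow from the same computation. We recover
$K(\omega)\geq1/\sqrt2+\tau/20$, though not the optimal slope $0.056\ldots$ of
\cite{Xie}. We also prove $\W^{\leq1}[f]\geq121/216=0.5601\ldots$ for every LTF
$f$.

\subsection{Organization}
The whole proof of \eqref{eq:main} is in Section~\ref{sec:profiles} and
Appendix~\ref{app:moment}. It assumes no outside result, since
\eqref{eq:szarek} and its equality case are proved along the way.
Sections~\ref{sec:linear} and~\ref{sec:ltf} give the two consequences, with a
supporting proof in Appendix~\ref{app:small}.

\section{The two regimes and their minimizing profiles}\label{sec:profiles}

Let $\mathcal C_n(\tau)$ be the set of proper vectors in $\mathbb R^n$ at distance
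$\tau$ from $\omega^*$. By \eqref{eq:q}, $q$ is constant on this set. The critical
distance $d_0=\sqrt{2-\sqrt2}$ corresponds to $q=1$.

\subsection{The profile with four coordinates}

\begin{theorem}\label{thm:four}
Every $\omega\in\mathcal C_n(\tau)$ satisfies
\[
 K(\omega)\geq\frac q2+\frac14\sqrt{2-q^2}
 =\frac1{\sqrt2}+\frac{\tau}{2\sqrt2}\Bigl(\sqrt{1-\tau^2/4}-\tau\Bigr).
\]
If $n\geq4$ and $0\leq\tau\leq d_0$, equality holds exactly at
$(r,r,s,s,0,\ldots,0)$, where $r=q/2$ and $s=\frac12\sqrt{2-q^2}$.
\end{theorem}

\begin{proof}
Let $w\in\mathbb R^n$ and $S=\sum w_i\epsilon_i$. Given $\epsilon_1=\epsilon_2$,
the mean of $|S|$ is at least the mean of $\epsilon_1S$, which is $w_1+w_2$. Given
$\epsilon_1=-\epsilon_2$, the first two terms merge into one. Hence
\begin{equation}\label{eq:two}
 K(w)\geq\tfrac12(w_1+w_2)+\tfrac12K(v),\qquad v=(w_1-w_2,w_3,\ldots,w_n).
\end{equation}
For $w=\omega$ we have $\|v\|_2^2=1-2\omega_1\omega_2\geq1-q^2/2$, and
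\eqref{eq:szarek} gives the bound. Equality needs $\omega_1=\omega_2$ and equality
in \eqref{eq:szarek} for $v$, which leaves only the stated vector. When $q\geq1$
we have $s\leq r$, so this vector is proper and has $K=r+s/2$, as required.
\end{proof}

\subsection{A fourth-moment estimate}

\begin{lemma}\label{lem:moment}
For every nonzero $v\in\mathbb R^n$,
\[
 K(v)^2\geq\frac58\|v\|_2^2-\frac{\sum_iv_i^4}{4\|v\|_2^2}.
\]
\end{lemma}

Both $(1,1)$ and $(1,1,1,1)$ give equality. See Appendix~\ref{app:moment} for the
proof.

\subsection{The profile with six coordinates and the transition}

\begin{theorem}\label{thm:six}
Let $n\geq6$ and $d_0\leq\tau\leq\sqrt{2-30/\sqrt{451}}$, that is,
$450/451\leq q^2\leq1$. Then
\[
 \min_{\omega\in\mathcal C_n(\tau)}K(\omega)
 =\frac{3q}4+\frac3{8\sqrt2}\sqrt{1-q^2},
\]
and the only minimizer is $(r,r,r,r,s,s,0,\ldots,0)$, where $r=q/2$ and
$s=\sqrt{(1-q^2)/2}$.
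\end{theorem}

\begin{proof}
Put $t=s/r$. Then $r^{-2}=4+2t^2$, and the hypothesis says that
$0\leq t\leq1/15$. The stated vector lies in $\mathcal C_n(\tau)$ and has
$K=r(\frac32+\frac38t)$, which is the stated value. Indeed,
$H=\epsilon_1+\cdots+\epsilon_4$ satisfies $\E|H|=3/2$ and $\mathbb P(H=0)=3/8$,
and adding $t(\epsilon_5+\epsilon_6)$ cannot change the sign of a nonzero $H$.

Now take any $\omega\in\mathcal C_n(\tau)$ and write
\[
 w=\omega/r=(1+\delta,\,1-\delta,\,c,\,d,\,y),\qquad y\in\mathbb R^{n-4},
 \qquad x=2-c-d.
\]
The ordering and the normalization become
\begin{equation}\label{eq:constraints}
 0\leq\delta\leq1-c\leq1-d\leq1,\qquad 2\delta^2+c^2+d^2+\|y\|_2^2=2+2t^2.
\end{equation}
We must show that $K(w)\geq\frac32+\frac38t$, with equality only at
$(1,1,1,1,t,t,0,\ldots,0)$.

\medskip\noindent\emph{Case 1: $x\leq5/9$.}
Let $Y=\sum_{i\geq5}w_i\epsilon_i$. Put $g=\sgn H$ if $H\neq0$, and $g=\sgn Y$ if
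$H=0$. By symmetry $\E[g\epsilon_i]=\frac14\E|H|=\frac38$ for $i\leq4$, and by
independence $\E[gY]=\frac38K(y)$. Therefore
\[
 K(w)\geq\E\Bigl[g\sum_iw_i\epsilon_i\Bigr]=\frac38\bigl(4-x+K(y)\bigr).
\]
Since $\delta^2\leq(1-c)(1-d)$, we have $2\delta^2+c^2+d^2\leq1+(1-x)^2$. So
\eqref{eq:constraints} gives
\[
 \|y\|_2^2\geq2t^2+2x-x^2=2(t+x)^2+x(2-4t-3x).
\]
Here $x\geq0$ and $4t+3x\leq29/15<2$. By \eqref{eq:szarek}, $K(y)\geq t+x$, and
thus $K(w)\geq\frac32+\frac38t$. Equality needs $x=0$, so that $c=d=1$ and
$\delta=0$. It also needs equality in \eqref{eq:szarek}, so that
$y=(t,t,0,\ldots,0)$.

\medskip\noindent\emph{Case 2: $x>5/9$.}
Now $c,d\in[0,1]$ and $c+d<13/9$, so $c^2+d^2\leq1+(4/9)^2<6/5$. The merged vector
in \eqref{eq:two} is $v=(2\delta,c,d,y)$, with squared norm
$N=2(1+t^2+\delta^2)$. Using $0\leq y_i\leq d$, and then $4\delta^2\leq N$ and
$c^2\leq N/2$, we get
\[
 \frac1N\sum_iv_i^4\leq\frac{16\delta^4+c^4+d^2(N-c^2)}N
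 =\frac{16\delta^4}N+d^2+\frac{c^2}N(c^2-d^2)
 \leq4\delta^2+\frac{c^2+d^2}2<4\delta^2+\frac35.
\]
Lemma~\ref{lem:moment} and $t\leq1/15$ now give
\[
 K(v)^2>\frac54(1+t^2+\delta^2)-\delta^2-\frac3{20}
 \geq\frac{11}{10}+\frac54t^2\geq\Bigl(1+\frac34t\Bigr)^2.
\]
By \eqref{eq:two}, $K(w)\geq1+\frac12K(v)>\frac32+\frac38t$.
\end{proof}

At $\tau=d_0+\eta$ we have $q=1-\sqrt2\,d_0\eta+O(\eta^2)$. Substitution in
Theorem~\ref{thm:six} gives the square-root transition of \cite{FW}.

\begin{corollary}
If $n\geq6$, the minimum of $K$ on $\mathcal C_n(d_0+\eta)$ is
$\frac34+\frac38(4-2\sqrt2)^{1/4}\sqrt\eta+O(\eta)$ as $\eta\downarrow0$.
\end{corollary}

\section{The linear Khintchine inequality}\label{sec:linear}

Both applications use Theorem~\ref{thm:four} when $q\geq1$, and the next lemma
when $q\leq1$. It is proved in Appendix~\ref{app:small}, by keeping a term that is
discarded in Lemma~\ref{lem:moment}.

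\begin{lemma}\label{lem:small}
If $\omega$ is proper and $q\leq1$, then
\[
 K(\omega)^2\geq\frac58-\frac14\min\Bigl\{\frac7{27},\frac{4+18q}{81}\Bigr\}.
\]
\end{lemma}

\begin{theorem}\label{thm:linear}
Every proper $\omega$ satisfies $K(\omega)\geq1/\sqrt2+\tau/20$.
\end{theorem}

\begin{proof}
If $\tau\leq d_0$, use Theorem~\ref{thm:four}: the factor
$(\sqrt{1-\tau^2/4}-\tau)/(2\sqrt2)$ is decreasing and equals $0.056\ldots$ at
$d_0$. Otherwise $q\leq1$, and Lemma~\ref{lem:small} with \eqref{eq:q} gives
\[
 K(\omega)^2-\Bigl(\frac1{\sqrt2}+\frac\tau{20}\Bigr)^2\geq
 \Bigl(\frac18-\frac1{81}-\frac{\sqrt2}{18}\Bigr)-\frac{\sqrt2}{20}\tau
 +\Bigl(\frac{\sqrt2}{36}-\frac1{400}\Bigr)\tau^2.
\]
The two brackets on the right exceed $0.03408$ and $0.03678$. Their product
exceeds $1/800$, so the quadratic has negative discriminant and is positive.
\end{proof}

\section{The low-degree Fourier weight of LTFs}\label{sec:ltf}

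An LTF is a function $f(x)=\sgn(w_0+\sum_{i=1}^mw_ix_i)$ on $\{-1,1\}^m$, where
$\sgn0=1$. With $x$ uniform, its weight on levels $0$ and $1$ is
$\W^{\leq1}[f]=(\E f)^2+\sum_i(\E[fx_i])^2$.

\begin{theorem}\label{thm:ltf}
Every LTF $f$ satisfies $\W^{\leq1}[f]\geq121/216$.
\end{theorem}

The reduction below, the use of three ranges of $q$ and the bound $A^2/2+1/8$ come
from \cite{FW}. We derive that bound directly from Theorem~\ref{thm:four}.

\begin{proof}
Increase $w_0$ slightly, keeping $f$ fixed, so that the affine form has no zero on
the cube. The function $h(x_0,x)=x_0f(x_0x)=\sgn(\sum_{i=0}^mw_ix_i)$ has
$\E[hx_0]=\E f$ and $\E[hx_i]=\E[fx_i]$ for $i\geq1$. After scaling, sign changes
and relabelling, $h=\sgn(\sum\omega_i\epsilon_i)$, where $\omega$ is proper and
the sum never vanishes. In particular $\omega\neq\omega^*$. With
$\chi_i=\E[h\epsilon_i]$ we have
\[
 \W^{\leq1}[f]=\|\chi\|_2^2\geq\langle\chi,\omega\rangle^2=K(\omega)^2.
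\]
If $q\leq1$, this is at least $\frac58-\frac7{108}=\frac{121}{216}$ by
Lemma~\ref{lem:small}. If $1\leq q\leq7/5$, then $\sqrt{2-q^2}\geq3-2q$, and
Theorem~\ref{thm:four} gives $K(\omega)^2\geq\frac9{16}>\frac{121}{216}$.

Let $q\geq7/5$. The sum $Y=\sum_{i\geq3}\omega_i\epsilon_i$ has variance at most
$1-q^2/2\leq1/50$, so by Chebyshev's inequality
\[
 A:=\chi_1+\chi_2=\E\sgn(q+Y)=\mathbb P(|Y|<q)\geq\frac{97}{98}.
\]
The vector $u=\omega-\frac q2(e_1+e_2)$ is orthogonal to $e_1+e_2$, and
$\|u\|_2^2=1-q^2/2>0$. By Theorem~\ref{thm:four} and $A\leq1$, we have
$\langle\chi,u\rangle=K(\omega)-qA/2\geq\|u\|_2/\sqrt8$. Projecting $\chi$ onto
these two directions gives $\|\chi\|_2^2\geq A^2/2+1/8>0.61$.
\end{proof}

\section{Conclusion}
The two-regime inequality and its equality cases follow from conditioning on at
most four signs and from the first five absolute moments of a Rademacher sum. Our
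interval in the second regime is only slightly longer than that of \cite{FW}. We
do not settle their conjecture on the rest of the six-coordinate range, or the
$2/\pi$ conjecture.

\appendix
\section{Proofs of the lemmas}

\subsection{Proof of Lemma~\ref{lem:moment} and of Szarek's inequality}
\label{app:moment}

We may assume that $\|v\|_2=1$ and $v_i\geq0$. Put $S=\sum v_i\epsilon_i$,
$m_k=\E|S|^k$ and $Q=\sum v_i^4$, so that $m_1=K(v)$, $m_2=1$ and $m_4=3-2Q$.

Fix $i$, write $a=v_i$ and $z=|S-a\epsilon_i|$, and let $\E_i$ be the average over
$\epsilon_i$ alone. The binomial theorem gives
\[
\begin{array}{c|cccc}
 &\E_i|S|&\E_i|S|^3&\E_i[\epsilon_iS|S|]&\E_i[\epsilon_iS|S|^3]\\ \hline
 z\geq a&z&z^3+3a^2z&2az&4az^3+4a^3z\\
 z\leq a&a&a^3+3az^2&a^2+z^2&a^4+6a^2z^2+z^4
\end{array}
\]
With $D_i=\max\{a^2-z^2,0\}$, both rows satisfy
\begin{align*}
 \E_i[\epsilon_iS|S|]&=2a\,\E_i|S|-D_i,\\
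 \E_i[\epsilon_iS|S|^3]&=4a\,\E_i|S|^3-8a^3\,\E_i|S|+(5a^2-z^2)D_i.
\end{align*}
Multiply by $v_i$, take expectations and sum over $i$. Since $5a^2-z^2\leq5$, we
obtain
\[
 m_3=2m_1-\Delta,\qquad m_5\leq4m_3-8Qm_1+5\Delta,\qquad
 \text{where }\Delta=\sum_iv_i\,\E D_i\geq0.
\]
It follows that
\[
 \E\bigl[|S|(S^2+2)^2\bigr]=m_5+4m_3+4m_1\leq(20-8Q)m_1-3\Delta\leq4(5-2Q)m_1.
\]
By the Cauchy--Schwarz inequality,
\[
 (5-2Q)^2=\bigl(\E[S^2(S^2+2)]\bigr)^2
 \leq m_3\,\E\bigl[|S|(S^2+2)^2\bigr]\leq4(5-2Q)m_1m_3.
\]
Dividing by $5-2Q>0$ gives
\begin{equation}\label{eq:deficit}
 5-2Q\leq4m_1m_3=8m_1^2-4m_1\Delta.
\end{equation}
As $\Delta\geq0$, this proves Lemma~\ref{lem:moment}.

As in \cite{TT}, we also have $1=m_2^2\leq m_1m_3\leq2m_1^2$, which is
\eqref{eq:szarek}. Suppose that equality holds. Then $|S|$ has a single nonzero
value, and $v$ has at least two nonzero coordinates because $m_1\neq1$. Let
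$\sigma$ be their sum and $\mu$ the least of them. The sum $S$ takes the values
$\sigma>\sigma-2\mu\geq0$, so $\sigma=2\mu$. Thus there are exactly two nonzero
coordinates, and they are equal. Conversely, $K(s,s)=|s|$. \qed

\subsection{Proof of Lemma~\ref{lem:small}}\label{app:small}

Use the notation of Appendix~\ref{app:moment} with $v=\omega$ and $i=1$, and put
$b=\omega_2\leq1/2$. We may assume that $m_1^2\leq5/8$. Then
$\alpha=\min\{a,\sqrt{1-m_1^2}\}$ satisfies $b\leq\alpha$ and
$\alpha+b\leq q\leq1$.

The table shows that $m_1=\E\max\{a,z\}$. Hence $m_1\geq a$ and
$m_1^2\leq\E\max\{a^2,z^2\}=1-a^2+\E D_1$. Together with $D_1\geq0$, this gives
$\E D_1\geq a^2-\alpha^2$, and so
$2m_1\Delta\geq2a^2(a^2-\alpha^2)\geq a^4-\alpha^4$. Since
$Q\leq a^4+(1-\alpha^2)b^2$, inequality \eqref{eq:deficit} yields
\begin{equation}\label{eq:G}
 5-8m_1^2\leq2G(\alpha,b),\qquad G(\alpha,b)=\alpha^4+(1-\alpha^2)b^2.
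\end{equation}
In particular $8\alpha^2-3\leq2G(\alpha,1-\alpha)$, that is,
$4\alpha^3-8\alpha^2-4\alpha+5\geq0$. This cubic decreases on $[0,1]$ and equals
$-1/27$ at $2/3$, so $\alpha<2/3$. Therefore $(\alpha,b)$ lies in the
quadrilateral with vertices
\[
 (0,0),\quad(\tfrac12,\tfrac12),\quad(\tfrac23,\tfrac13),\quad(\tfrac23,0),
 \qquad\text{at which}\qquad G=0,\ \tfrac14,\ \tfrac7{27},\ \tfrac{16}{81}.
\]
The function $G$ is convex in $b$. On the edges $b=0$, $b=\alpha$ and $b=1-\alpha$
it equals $\alpha^4$, $\alpha^2$ and $1-2\alpha+2\alpha^3$, which are convex in
$\alpha$. So an affine upper bound for $G$ at the four vertices holds on the whole
quadrilateral. Both $7/27$ and $(4+18(\alpha+b))/81$ are such bounds, and the
lemma follows from \eqref{eq:G} and $\alpha+b\leq q$. \qed

\end{document}
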